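\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Recurrent Markov chains in random environments\\ without invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every irreducible recurrent Markov chain on a countable set has a $\sigma$-finite invariant measure. For chains in a stationary random environment, an analogue has long been available under positive recurrence. We show that the general statement is false. The reflected simple random walk whose drift is resampled independently at each step, with mean zero, has no invariant measure unless the drift vanishes identically. Yet the chain formed by the walk and its environment is conservative and ergodic when the drift has variance below $1/2$. Two tridiagonal matrices selected by a fair coin therefore give a counterexample. We then prove that every aperiodic ergodic environment carries a counterexample whose return probabilities decay as slowly as desired. Thus the classical theorem survives exactly for periodic environments, and no lower bound on return probabilities that tends to zero can restore it.
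\end{abstract}

\section{Introduction}

Markov chains in random environments (MCREs) describe systems whose transition rule is driven by an external stationary process. Queues with a fluctuating load and populations under changing conditions are typical examples. An equilibrium of such a system is a measure that depends on the environment and that the dynamics carries into its own time shift. For ordinary Markov chains on a countable set, recurrence alone produces an equilibrium: by Derman's theorem \cite{Derman}, an irreducible recurrent chain has a $\sigma$-finite invariant measure, unique up to a constant. Much of the theory of null recurrent chains starts from this fact.

The general theory of MCREs is due to Nawrotzki \cite{Nawrotzki}, Cogburn \cite{Cogburn84,Cogburn90} and Orey \cite{Orey}. It applies Hopf's ergodic theory to the \emph{skew product}, the homogeneous Markov chain formed by the state and the shifted environment. The case of finite invariant measures is well understood. Besides the criteria in those papers, there are existence results under the big preimages property \cite{Stadlbauer}, under drift and small set conditions \cite{LovasRasonyi,Truquet}, and for Markov operator cocycles \cite{NakamuraToyokawa}. The null recurrent case is much less developed. Recurrence and invariant measures are among the subjects on which \cite{Orey} left open questions, and partial answers appear in \cite{Li}. We consider the basic question of this kind, in a formulation of our own:
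\begin{quote}
\emph{If the skew product of an irreducible MCRE is conservative and ergodic, does it have a $\sigma$-finite invariant measure that is absolutely continuous with respect to counting measure times the law of the environment?}
\end{quote}
To our knowledge, neither a proof nor a counterexample was known, even for independent environments. Ornstein \cite{Ornstein} constructed a conservative ergodic transformation with no such measure, and criteria for abstract Markov operators can be found in \cite{Foguel,Toyokawa}. These results do not decide the question, because here the base preserves a probability and the fibres are countable. A positive answer was thus conceivable, and it does hold for periodic environments and for doubly stochastic matrices.

We answer the question in the negative, in two ways. The first counterexample is the critically loaded single server queue in an independent environment, that is, a reflected simple random walk with a random drift of mean zero. Its averaged transition matrix preserves counting measure. Nevertheless, an arbitrarily weak disorder leaves no invariant measure at all, while recurrence persists up to a positive threshold. The second counterexample exists over every aperiodic ergodic environment and can be taken arbitrarily close to positive recurrence. Together with the classical results, it determines the environments for which Derman's theorem is true.

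The queue is dual to a random walk killed on leaving a half-line, and the closest earlier results concern that walk. Hong and Liang \cite{HongLiang} constructed a stationary harmonic function for it when the steps are centered given the environment. When they are centered only on average, Mallein and Mi\l{}o\'s \cite{MM} showed that the quenched survival probability decays faster than its mean. This makes one natural normalization degenerate, but does not exclude other ones, nor non-integrable harmonic functions. Our argument needs no integrability, and it shows that the centering assumption of \cite{HongLiang} cannot be relaxed.

Section~\ref{sec:main} contains the definitions and the main results, and Section~\ref{sec:appli} gives the application to harmonic functions. The two main theorems are proved in Appendices~\ref{ap:walk} and~\ref{ap:general}. Appendix~\ref{ap:annex} supplies proofs of the classical facts that we use.

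\bigskip
\noindent{\bf Notations and conventions.} We write $\N=\{0,1,\ldots\}$, $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. Measures on $\N$ are row vectors with finite entries, and $\rho[0,k]=\rho(0)+\cdots+\rho(k)$, with $\rho[0,-1]=0$. Empty products equal $1$. Measurability with respect to a sub-$\sigma$-algebra is understood up to null sets. The letter $C$ denotes finite constants that depend only on the law of the environment.

\section{Main results}\label{sec:main}

Let $(\Omega,\F,\P)$ be a standard probability space and let $T$ be an invertible, measure preserving and ergodic transformation of it. We call $(\Omega,\F,\P,T)$ the environment. Either $\P$ is carried by one finite orbit, or $\P$ has no atoms and almost no orbit is finite. The environment is called \emph{periodic} in the first case and \emph{aperiodic} in the second.

A \emph{random kernel} is a measurable map $Q$ from $\Omega$ to the stochastic matrices on $\N$. We set
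\[
Q_n=Q\circ T^n,\qquad Q_{m,n}=Q_mQ_{m+1}\cdots Q_{n-1},\quad m\le n .
\]
Given $\omega$, the associated MCRE $(X_n)_{n\ge0}$ moves from time $n$ to time $n+1$ according to $Q_n(\omega)$. The skew product $(X_n,T^n\omega)_{n\ge 0}$ is a Markov chain on $\N\times\Omega$ with transition operator
\[
\Pi h(x,\omega)=\sum_{y\in\N}Q(\omega)(x,y)\,h(y,T\omega).
\]
Let $\lambda$ be the product of counting measure and $\P$.

\begin{definition}\label{def:main}
Let $Q$ be a random kernel.
\begin{enumerate}
\item $Q$ is \emph{irreducible} if, almost surely, for all $x,y\in\N$ we have $Q_{0,n}(x,y)>0$ for all sufficiently large $n$.
\item $Q$ is \emph{recurrent} if, for every $F\subset\N\times\Omega$ with $\lambda(F)>0$ and $\lambda$-almost every starting point, the skew product visits $F$ infinitely often with probability one.
\item An \emph{invariant measure} for $Q$ is a measurable map $\mu:\Omega\to[0,\infty)^{\N}$, not almost surely zero, such that
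\[
\mu(\omega)Q(\omega)=\mu(T\omega)\quad\text{for almost every }\omega .
\]
\end{enumerate}
\end{definition}

The first two notions are deliberately strong. Irreducibility includes aperiodicity of the chain, and recurrence means that $\Pi$ is conservative and ergodic. The third notion is deliberately weak, since $\mu$ may depend on the whole environment and need not have any moment. The maps $\mu$ are exactly the densities of the nonzero $\sigma$-finite $\Pi$-invariant measures that are absolutely continuous with respect to $\lambda$.

\subsection{Recurrence and positive recurrence}

The next two lemmas belong to the classical theory \cite{Derman,Foguel,Cogburn84,Orey}. They are proved in Appendix~\ref{ap:annex} in the form that we need.

\begin{lemma}\label{lem:rec}
Let $Q$ be irreducible and set $G=\sum_{n\ge0}Q_{-n,0}(0,0)$.
\begin{enumerate}
\item Any invariant measure satisfies $\mu(0)>0$ almost surely.
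\item $Q$ is recurrent if and only if $\P(G=\infty)>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:pos}
A random kernel $Q$ has an invariant measure in each of the following cases.
\begin{enumerate}
\item The environment is periodic and $Q$ is recurrent.
\item We have $\limsup_{N\to\infty}N^{-1}\sum_{n=1}^N\E\left[Q_{-n,0}(0,0)\right]>0$.
\end{enumerate}
\end{lemma}

\subsection{A reflected random walk with random drift}

\begin{assumption}\label{as:walk}
For some $\eps\in(0,1/2)$, the space $\Omega$ is $[\eps,1-\eps]^{\Z}$, with coordinates $(p_n)_{n\in\Z}$ and shift $T$, so that $p_n\circ T=p_{n+1}$.
\begin{itemize}
\item[\bf A1] The $p_n$ are independent and identically distributed, with $\E[p_0]=1/2$.
\item[\bf A2] With $q_n=1-p_n$, the kernel is given by
\[
Q_n(x,x+1)=p_n,\qquad Q_n\left(x,(x-1)^+\right)=q_n,\qquad x\in\N .
\]
\end{itemize}
\end{assumption}

We write
\[
v_n=q_n-p_n,\qquad \sigma^2=\E[v_0^2]\in[0,1).
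\]
The kernel is irreducible: the walk can descend to $0$, wait there and climb again, so $Q_{0,n}(x,y)>0$ for $n\ge x+y$. Here is our first main result.

\begin{theorem}\label{thm:walk}
Let Assumption~\ref{as:walk} hold.
\begin{enumerate}
\item $Q$ has an invariant measure if and only if $\sigma=0$.
\item If $\sigma^2<1/2$, then $Q$ is recurrent.
\item There is a universal constant $\sigma_c^2\in[1/2,1)$ such that $Q$ is recurrent when $\sigma^2<\sigma_c^2$ and is not recurrent when $\sigma^2>\sigma_c^2$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{ap:walk}. Points 1 and 2 are proved from first principles. Point 3 also uses the persistence exponent of \cite{MM}.

\begin{corollary}\label{cor:coin}
There are two tridiagonal stochastic matrices on $\N$ such that choosing between them by independent fair coin tosses defines an irreducible recurrent kernel with no invariant measure.
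\end{corollary}

\begin{proof}
Let $p_0$ be uniform on $\{1/4,3/4\}$. Then $\sigma^2=1/4$, and points 1 and 2 of Theorem~\ref{thm:walk} apply.
\end{proof}

\paragraph{Notes}
\begin{enumerate}
\item Averaged over the environment, $(X_n)$ is the reflected symmetric simple random walk for every $\sigma$. The averaged chain therefore sees neither the loss of the invariant measure nor the transition at $\sigma_c$. In particular $X_n=0$ infinitely often, even when $Q$ is not recurrent in the sense of Definition~\ref{def:main}.
\item The counterexample is not caused by a lack of mixing. Two copies of the walk that use the same steps coincide once the higher one has reached $0$. Hence the rows of $Q_{0,n}$ merge in total variation almost surely.
\item Without the reflection, the same walk on $\Z$ has doubly stochastic matrices and preserves counting measure. The obstruction comes from a single boundary point.
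\item We do not determine the value of $\sigma_c$, nor whether $Q$ is recurrent at $\sigma=\sigma_c$.
\end{enumerate}

\subsection{General ergodic environments}

One might hope to recover Derman's theorem by restricting the environment, for instance to an irrational rotation, or by strengthening recurrence quantitatively. Our second main result rules out both possibilities at once.

\begin{theorem}\label{thm:general}
Let the environment be aperiodic, and let $(r_n)_{n\ge1}$ be a sequence of positive numbers tending to $0$. There is an irreducible recurrent kernel $Q$ over this environment that has no invariant measure and satisfies, almost surely,
\[
Q_{-n,0}(0,0)\ge r_n\quad\text{for all sufficiently large }n .
\]
\end{theorem}

The proof is given in Appendix~\ref{ap:general}.

\begin{corollary}\label{cor:dichotomy}
For a given ergodic environment, every irreducible recurrent kernel has an invariant measure if and only if the environment is periodic.
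\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:general} with point 1 of Lemma~\ref{lem:pos}.
\end{proof}

\paragraph{Note.} The condition $r_n\to0$ is optimal. If the lower bound in Theorem~\ref{thm:general} holds with a positive constant in place of $r_n$, then Fatou's lemma and point 2 of Lemma~\ref{lem:pos} give an invariant measure.

\section{Application to random walks conditioned to stay positive}\label{sec:appli}

Let $\xi=(\xi_1,\xi_2,\ldots)$ be a stationary ergodic sequence of step distributions, and let $\theta$ be the shift. Suppose that each $\xi_j$ has mean zero almost surely, and that the averaged step has a moment of order larger than $2$. Under these assumptions and a non-degeneracy condition, Hong and Liang \cite[Theorem 1.2]{HongLiang} construct a positive function $H(\xi,y)$, non-decreasing in $y$, such that
\[
H(\xi,y)=\int H(\theta\xi,y+z)\,\ind_{\{y+z>0\}}\,\xi_1(dz)\quad\text{a.s.}
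\]
They use it to define the walk conditioned to stay positive. It is natural to ask whether the steps could be centered only on average, as they are in \cite{MM}. This fails already for nearest neighbour walks, whose step distributions we identify with the probability of stepping up.

\begin{corollary}\label{cor:harmonic}
Let $\xi_1,\xi_2,\ldots$ be independent and identically distributed in $[\eps,1-\eps]$, with mean $1/2$. The following statements are equivalent.
\begin{enumerate}
\item There is a measurable function $H(\xi,y)$, $y\in\N$, such that almost surely
\[
0=H(\xi,0)<H(\xi,1)\le H(\xi,2)\le\cdots<\infty
\]
and
\[
H(\xi,y)=\xi_1H(\theta\xi,y+1)+(1-\xi_1)H(\theta\xi,y-1),\qquad y\ge1 .
\]
\item $\xi_1=1/2$ almost surely.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\xi_1=1/2$, take $H(\xi,y)=y$. Conversely, realize $\xi_j$ as $q_{-j}$ in the setting of Assumption~\ref{as:walk}. Then $f(y)=H((q_{-1},q_{-2},\ldots),y)$ is a stationary solution in the sense of Section~\ref{sub:basic}, so $\sigma=0$ by Proposition~\ref{prop:nosol}.
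\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:walk}}\label{ap:walk}

We first pass to distribution functions, which turns the reflected walk into a killed walk running backwards in time. This is Siegmund's duality \cite{Siegmund}. A change of measure then gives a polynomial lower bound for the return probabilities, and hence recurrence for weak disorder. The same bound shows that an invariant measure could depend only on the past of the environment.

Finally, we estimate how strongly the mass at $0$ would depend on each past coordinate. Keeping the dual walk positive against the Gaussian fluctuations of the drift requires a total influence of order $\sqrt n$ from the last $n$ coordinates, whereas Bessel's inequality allows only $o(\sqrt n)$. This last comparison is in the spirit of Aizenman and Wehr \cite{AW}.

Assumption~\ref{as:walk} is in force throughout this appendix.

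\subsection{Basic lemmas and notations}\label{sub:basic}

For $g:\N\to[0,\infty)$ with $g(0)=0$, define
\[
L_ng(0)=0,\qquad L_ng(y)=q_n\,g(y+1)+p_n\,g(y-1),\quad y\ge1 .
\]
For a measure $\rho$ on $\N$, put $\widehat\rho(y)=\rho[0,y-1]$. Let $y\ge1$. A downward step lands in $[0,y-1]$ exactly when it starts in $[0,y]$, and an upward step does so exactly when it starts in $[0,y-2]$. Therefore
\begin{equation}\label{eq:dual}
\widehat{\rho Q_n}=L_n\widehat\rho .
\end{equation}

We call \emph{stationary solution} a measurable map $f:\Omega\to[0,\infty)^{\N}$ such that, almost surely,
\[
0=f(0)<f(1)\le f(2)\le\cdots\qquad\text{and}\qquad f\circ T=L_0f .
\]
We then write $f_n=f\circ T^n$, so that $f_{n+1}=L_nf_n$ for all $n\in\Z$. By \eqref{eq:dual} and point 1 of Lemma~\ref{lem:rec}, every invariant measure $\mu$ yields the stationary solution $f=\widehat\mu$. Our main task is to prove the following statement.

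\begin{proposition}\label{prop:nosol}
If $\sigma>0$, there is no stationary solution.
\end{proposition}

For $m\le n$, let $u_{m,n}$ be the function $\widehat\rho$ associated with $\rho=Q_{m,n}(0,\cdot)$. It is non-decreasing and positive on $\{y\ge1\}$, and
\[
u_{m,m}(y)=\ind_{\{y\ge1\}},\qquad u_{m,n+1}=L_nu_{m,n}.
\]
Given $\omega$, let $(S_j)_{j\ge0}$ be the walk on $\Z$ with $S_0=1$ and independent steps, where the $j$th step equals $+1$ with probability $q_{-j}$ and $-1$ with probability $p_{-j}$. Denote its law by $P^\omega$ and its first visit to $0$ by $\tau$. By induction on $n$,
\begin{equation}\label{eq:repr}
(L_{-1}\cdots L_{-n}g)(1)=E^\omega\left[g(S_n);\tau>n\right].
\end{equation}
In particular,
\[
U_n:=Q_{-n,0}(0,0)=u_{-n,0}(1)=P^\omega(\tau>n),
\]
so $U_n$ is non-increasing in $n$. Finally, let $\F_{<n}$ be the $\sigma$-algebra generated by the $p_j$ with $j<n$.

\subsection{Controlling the return probabilities}

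\begin{lemma}\label{lem:entropy}
For all $n\ge1$,
\[
\E\left[\log\frac1{U_n}\right]\le\frac{\log n}{2(1-\sigma^2)}+C .
\]
\end{lemma}

\begin{proof}
Set $s=1-\sigma^2$ and fix an integer $K\ge4/s$. For $y\ge1$ and $|v|\le1-2\eps$, define
\[
b(y,v)=\frac{1-v}{y}\quad\text{if }y\le K,\qquad\qquad b(y,v)=\frac{1-v^2}{sy}\quad\text{if }y>K .
\]
We have $v\le v+b(y,v)\le1$ and $v+b(1,v)=1$. For $y>K$ we have $b(y,v)\le(1-v)/2$, and hence $v+b(y,v)\le1-\eps$. In both cases,
\begin{equation}\label{eq:meandrift}
\E\left[v_0+b(y,v_0)\right]=1/y .
\end{equation}

Given $\omega$, let $(R_j)_{j\ge0}$ be the Markov chain with $R_0=1$ whose $j$th step is $\pm1$ with conditional mean $v_{-j}+b(R_{j-1},v_{-j})$. This chain never visits $0$. By Jensen's inequality, $\log(1/U_n)$ is thus at most the relative entropy of the law of $(R_0,\ldots,R_n)$ with respect to that of $(S_0,\ldots,S_n)$, both taken given $\omega$.

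Let $D(m',m)$ be the relative entropy of the law on $\{-1,1\}$ with mean $m'$ with respect to the one with mean $m$. Under the averaged law, $v_{-j}$ is independent of $R_0,\ldots,R_{j-1}$. The chain rule for relative entropy therefore gives
\begin{equation}\label{eq:cost}
\E\left[\log\frac1{U_n}\right]\le\sum_{j=0}^{n-1}\E\left[c(R_j)\right],\qquad c(y):=\E\left[D\left(v_0+b(y,v_0),v_0\right)\right].
\end{equation}
We always have $c(y)\le\log(1/\eps)$. Moreover, $D(\cdot,m)$ and its derivative vanish at $m$, and its second derivative at $m'$ is $1/(1-m'^2)$. For $y>K$ all the means involved lie in $[-1+\eps,1-\eps]$, so Taylor's formula gives
\[
D(v+b,v)\le\frac{b^2}{2(1-v^2)}+Cb^3,\qquad b=b(y,v).
\]
Enlarging $C$ to cover $y\le K$, we get
\begin{equation}\label{eq:cy}
c(y)\le\frac{1}{2sy^2}+\frac{C}{y^3},\qquad y\ge1 .
\end{equation}

By \eqref{eq:meandrift}, the averaged law of $(R_j)$ is that of the Markov chain moving from $y$ to $y\pm1$ with probability $(y\pm1)/(2y)$. This is the Doob transform, by the function $y\mapsto y$, of the symmetric simple random walk killed at $0$. Let $(V_j)$ be a symmetric simple random walk started at $0$. The ballot theorem gives
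\[
\P(R_j=y)=\frac{2y^2}{j+1}\,\P(V_{j+1}=y),\qquad y\ge1 .
\]
Since $\P(V_{j+1}>0)\le1/2$ and $\max_y\P(V_{j+1}=y)\le C(j+1)^{-1/2}$, we obtain
\[
\E\left[R_j^{-2}\right]\le\frac1{j+1},\qquad \E\left[R_j^{-3}\right]\le C\,\frac{1+\log(j+1)}{(j+1)^{3/2}} .
\]
The second bound is summable in $j$, so the lemma follows from \eqref{eq:cost} and \eqref{eq:cy}.
\end{proof}

\subsection{Stationary solutions depend only on the past}

The monotonicity used below is a form of the total positivity of nearest neighbour walks \cite{KM}.

\begin{lemma}\label{lem:causal}
If $f$ is a stationary solution, then $f_n$ is $\F_{<n}$-measurable for every $n\in\Z$.
\end{lemma}

\begin{proof}
\emph{Step 1: comparison of ratios.} For $y\ge1$ and $m\le n$, set
\[
a_n(y)=\frac{f_n(y-1)}{f_n(y+1)},\qquad \alpha_{m,n}(y)=\frac{u_{m,n}(y-1)}{u_{m,n}(y+1)} .
\]
Both ratios vanish at $y=1$ and belong to $(0,1]$ for $y\ge2$. The relation $f_{n+1}=L_nf_n$ gives, for $y\ge2$,
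\begin{equation}\label{eq:ratio}
a_{n+1}(y)=\Phi_n\left(a_n(y-1),a_n(y+1)\right),\qquad \Phi_n(t,t'):=\frac{q_n+p_nt}{q_n/t'+p_n}.
\end{equation}
The ratios $\alpha_{m,n}$ satisfy the same recursion in $n$. The function $\Phi_n$ is continuous and strictly increasing in each variable on $[0,1]\times(0,1]$.

Since $\alpha_{m,m}(y)=1$ for $y\ge2$, induction on $n\ge m$ shows that $a_n\le\alpha_{m,n}$ and $\alpha_{m-1,n}\le\alpha_{m,n}$. Hence the limit $\alpha_n=\lim_{m\to-\infty}\alpha_{m,n}$ exists, and
\begin{equation}\label{eq:order}
a_n\le\alpha_n\le\alpha_{m,n},\qquad m\le n .
\end{equation}
Furthermore, $\alpha_n=\alpha_0\circ T^n$ is $\F_{<n}$-measurable and satisfies \eqref{eq:ratio}.

\emph{Step 2: the ratios are equal.} Applying the recursion twice at the boundary gives
\begin{equation}\label{eq:two}
f_{n+2}(1)=\Lambda_n(a_n(2))\,f_n(1),\qquad \Lambda_n(t):=q_{n+1}\left(q_n/t+p_n\right).
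\end{equation}
In the same way, $u_{0,n+2}(1)=\Lambda_n(\alpha_{0,n}(2))\,u_{0,n}(1)$ for $n\ge0$. As $\Lambda_n$ is strictly decreasing, the variables
\[
\Delta_n=\log\Lambda_n(a_n(2))-\log\Lambda_n(\alpha_n(2))
\]
are non-negative, and they form a stationary sequence. By \eqref{eq:order}, we also have $\Lambda_n(\alpha_n(2))\ge\Lambda_n(\alpha_{0,n}(2))$ for $n\ge0$. Consequently,
\[
\sum_{j=0}^{N-1}\Delta_{2j}\le\log f_{2N}(1)-\log f_0(1)+\log\frac1{u_{0,2N}(1)} .
\]
The first two terms on the right have laws that do not depend on $N$. The last one has the law of $\log(1/U_{2N})$. By Lemma~\ref{lem:entropy}, the right-hand side divided by $N$ tends to $0$ in probability.

The bounded variables $N^{-1}\sum_{j<N}\min(\Delta_{2j},1)$ therefore tend to $0$ in mean. Their mean equals $\E[\min(\Delta_0,1)]$, so $\Delta_0=0$ almost surely. Thus, almost surely, $a_n(2)=\alpha_n(2)$ for all $n$.

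Suppose now that, for some $y\ge2$, we have $a_n(y)=\alpha_n(y)$ for all $n$. Then \eqref{eq:ratio} gives
\[
\Phi_n\left(a_n(y-1),a_n(y+1)\right)=\Phi_n\left(\alpha_n(y-1),\alpha_n(y+1)\right).
\]
Since $a_n\le\alpha_n$ and $\Phi_n$ is strictly increasing, it follows that $a_n(y+1)=\alpha_n(y+1)$. By induction, $a_n=\alpha_n$ for all $n$.

\emph{Step 3: the normalization.} Let $\zeta=\log f_0(1)$. By \eqref{eq:two} and Step 2,
\[
\zeta-\zeta\circ T^{-2N}=\sum_{j=1}^N\log\Lambda_{-2j}(\alpha_{-2j}(2)),
\]
which is $\F_{<0}$-measurable. Given $\delta>0$, choose $k$ and an $\F_{<k}$-measurable variable $\zeta'$ such that $\E[\min(|\zeta-\zeta'|,1)]<\delta$. For $2N\ge k$, the variable
\[
\zeta''=\left(\zeta-\zeta\circ T^{-2N}\right)+\zeta'\circ T^{-2N}
\]
is $\F_{<0}$-measurable, and $\E[\min(|\zeta-\zeta''|,1)]<\delta$ by stationarity. As $\delta$ is arbitrary, $f_0(1)$ is $\F_{<0}$-measurable.

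The identity $f_0(y+2)=f_0(y)/\alpha_0(y+1)$ extends this to all odd $y$. By stationarity, $f_{-1}(y)$ is then $\F_{<-1}$-measurable for odd $y$. The identity $f_0=L_{-1}f_{-1}$ covers the even values of $y$, and a shift gives the claim for every $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nosol}}

Suppose that $\sigma>0$ and that $f$ is a stationary solution. Put
\[
Z=f_0(1)>0,\qquad W_n=\sum_{j=1}^nv_{-j},\qquad w_j(y)=P^\omega(S_j=y,\ \tau>j).
\]
The function $w_j$ has finite support in $\{y\ge1\}$ and depends only on $p_{-1},\ldots,p_{-j}$. By \eqref{eq:repr},
\begin{equation}\label{eq:Z}
Z=\sum_yw_j(y)f_{-j}(y),\qquad j\ge0 .
\end{equation}
For $j\ge1$, define
\[
A_j=\sum_yw_{j-1}(y)\,\frac{f_{-j}(y+1)+f_{-j}(y-1)}2,\qquad
B_j=\sum_yw_{j-1}(y)\,\frac{f_{-j}(y+1)-f_{-j}(y-1)}2 .
\]
We have $0\le B_j\le A_j$, because $f_{-j}$ is non-negative and non-decreasing. By Lemma~\ref{lem:causal}, the pair $(A_j,B_j)$ is a function of the $p_i$ with $i\ne-j$, so it is independent of $v_{-j}$. Recall that $q_{-j}=(1+v_{-j})/2$ and $p_{-j}=(1-v_{-j})/2$. Using \eqref{eq:Z} at $j-1$ and $f_{-j+1}=L_{-j}f_{-j}$, we find
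\begin{equation}\label{eq:affine}
Z=A_j+v_{-j}B_j .
\end{equation}

\emph{A pathwise lower bound.} Let $M_j=\sum_yy\,w_j(y)f_{-j}(y)$. Then $M_0=Z$, and $M_n\ge Z$ by \eqref{eq:Z}. Expanding the $j$th step of the walk and using \eqref{eq:affine}, we get
\begin{align*}
M_j-M_{j-1}&=\sum_yw_{j-1}(y)\left[q_{-j}f_{-j}(y+1)-p_{-j}f_{-j}(y-1)\right]\\
&=v_{-j}A_j+B_j=v_{-j}Z+(1-v_{-j}^2)B_j\le v_{-j}Z+B_j .
\end{align*}
Summing over $1\le j\le n$ gives $0\le ZW_n+\sum_{j\le n}B_j$. Since the $B_j$ are non-negative,
\begin{equation}\label{eq:push}
\sum_{j=1}^nB_j\ge Z\,W_n^- .
\end{equation}

\emph{An upper bound from orthogonality.} Let $\psi(z)=z/(1+z)$ and $c_j=\E[\psi(Z)v_{-j}]$. The variables $v_{-j}/\sigma$ are orthonormal and $0\le\psi\le1$, so Bessel's inequality gives $\sum_jc_j^2\le\sigma^2$. For every fixed $m$, the Cauchy--Schwarz inequality yields
\[
\sum_{j=1}^n|c_j|\le\sum_{j=1}^m|c_j|+\sqrt n\,\Big(\sum_{j>m}c_j^2\Big)^{1/2}.
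\]
Letting $n$ and then $m$ tend to infinity, we obtain
\begin{equation}\label{eq:bessel}
\sum_{j=1}^nc_j=o(\sqrt n).
\end{equation}

\emph{The contradiction.} Independence gives $\E[\psi(A_j)v_{-j}]=0$. By \eqref{eq:affine},
\[
c_j=\E\left[\left(\psi(Z)-\psi(A_j)\right)v_{-j}\right]=\E\left[\frac{v_{-j}^2B_j}{(1+A_j)(1+Z)}\right].
\]
Since $|v_{-j}|\le1-2\eps$ and $B_j\le A_j$, we have $2\eps A_j\le Z\le2A_j$. We use the upper bound on $Z$, then independence, and then the lower bound on $Z$, to get
\[
c_j\ge\frac12\,\E\left[\frac{v_{-j}^2B_j}{(1+A_j)^2}\right]=\frac{\sigma^2}2\,\E\left[\frac{B_j}{(1+A_j)^2}\right]\ge2\eps^2\sigma^2\,\E\left[\frac{B_j}{(1+Z)^2}\right].
\]
Together with \eqref{eq:push}, this gives
\[
\sum_{j=1}^nc_j\ge2\eps^2\sigma^2\,\E\left[\chi\,W_n^-\right],\qquad \chi:=\frac Z{(1+Z)^2}>0 .
\]
Choose $t>0$ with $\P(\chi\ge t)\ge9/10$. By the central limit theorem, $\P(W_n\le-\sigma\sqrt n/2)\ge3/10$ for large $n$. The two events then hold simultaneously with probability at least $1/5$, so
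\[
\E\left[\chi\,W_n^-\right]\ge t\sigma\sqrt n/10 .
\]
This contradicts \eqref{eq:bessel}. \qed

\subsection{End of the proof of Theorem \ref{thm:walk}}

\emph{Point 1.} If $\sigma=0$, the matrices are doubly stochastic and counting measure is invariant. If $\sigma>0$, Proposition~\ref{prop:nosol} excludes an invariant measure.

\emph{Point 2.} If $\sigma^2<1/2$, then $\kappa:=1/(2(1-\sigma^2))<1$. Fix $\kappa'\in(\kappa,1)$. Since $\log(1/U_n)\ge0$, Lemma~\ref{lem:entropy} and Markov's inequality give
\[
\liminf_{n\to\infty}\P\left(U_n\ge n^{-\kappa'}\right)\ge1-\kappa/\kappa'>0 .
\]
As $(U_n)$ is non-increasing, $G=\sum_kU_k\ge nU_n$ for every $n$. Hence $\P(G=\infty)\ge1-\kappa/\kappa'$, and $Q$ is recurrent by Lemma~\ref{lem:rec}.

\emph{Point 3.} We use Theorems 1.1 and 1.10 of \cite{MM}. They provide a universal convex function $\gamma$ on the real line, with $\gamma(0)=1/2$, which is strictly increasing and unbounded on $[0,\infty)$. Applied to the walk $(S_j)$, they state that
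\[
\lim_{n\to\infty}\frac{\log P^\omega(\tau>n,\ S_n>1)}{\log n}=-\gamma\left(\frac{\sigma}{\sqrt{1-\sigma^2}}\right)\quad\text{a.s.}
\]
Here $\sigma^2$ is the variance of the quenched mean of a step, and $1-\sigma^2$ is the mean of its quenched variance. The hypotheses of these theorems hold because the steps are bounded, have averaged mean zero, and equal $+1$ with quenched probability at least $\eps$.

Since $\eps U_{n-1}\le P^\omega(\tau>n,\ S_n>1)\le U_n$, the sequence $U_n$ has the same exponent. Define $\sigma_c\in(0,1)$ by
\[
\gamma\left(\sigma_c/\sqrt{1-\sigma_c^2}\right)=1 .
\]
Then $G=\infty$ almost surely when $\sigma<\sigma_c$, and $G<\infty$ almost surely when $\sigma>\sigma_c$. Lemma~\ref{lem:rec} gives the dichotomy. Every value of $\sigma^2$ in $[0,1)$ is attained under Assumption~\ref{as:walk} for some $\eps$, so point 2 implies $\sigma_c^2\ge1/2$. \qed

\section{Proof of Theorem \ref{thm:general}}\label{ap:general}

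The chain that we construct forgets its position within a finite set at times selected by the environment. Regeneration on a small set at such times is the mechanism behind the stability results of \cite{Truquet,LovasTruquet}. Here it takes place on infinitely many scales, and the regeneration laws at different scales are chosen to be incompatible with any stationary normalization. Building an obstruction one scale at a time on nested towers goes back to \cite{Ornstein}.

Replacing $r_n$ by $\max(r_n,1/n)$, we may assume that $r_n\ge1/n$.

\subsection{Construction of the kernel}

Define $\delta_0=1$ and, for $k\ge1$,
\[
\eta_k=2^{-k-1}\delta_{k-1},\qquad \delta_k=\eta_k\delta_{k-1}=\eta_1\cdots\eta_k .
\]
Note that $0<\eta_k\le1/4$. Set $h_0=1$ and choose integers $h_k$, $k\ge1$, so large that
\begin{equation}\label{eq:h}
h_k\ge18h_{k-1}\qquad\text{and}\qquad r_n\le\delta_k\ \text{ for all }n\ge n_k:=\lceil2^{-k}h_k\rceil .
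\end{equation}
The sequence $(n_k)$ is non-decreasing and tends to infinity.

\begin{lemma}\label{lem:towers}
There are measurable sets $\Omega=\Omega_0\supset\Omega_1\supset\cdots$ such that, for almost every $\omega$ and every $k$, the set $\{n\in\Z:T^n\omega\in\Omega_k\}$ is unbounded in both directions, with all gaps in $[h_k,3h_k]$.
\end{lemma}

\begin{proof}
Suppose that $\Omega_{k-1}$ has been constructed. The space is standard and $T$ is aperiodic. Hence, up to a null set, $\Omega$ has a countable measurable partition $(C_i)_{i\ge1}$ with $C_i\cap T^jC_i=\emptyset$ for $0<|j|<h_k$. For $i=1,2,\ldots$ in turn, add to $\Omega_k$ those points $\omega\in\Omega_{k-1}\cap C_i$ for which no $T^j\omega$ with $|j|<h_k$ was added at an earlier stage.

Visits to $\Omega_k$ are then at least $h_k$ apart, and every visit to $\Omega_{k-1}$ is at distance less than $h_k$ from a visit to $\Omega_k$. The visits to $\Omega_k$ are thus unbounded in both directions, and their gaps are at most $2h_k+3h_{k-1}\le3h_k$.
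\end{proof}

By the ergodic theorem, $\P(\Omega_k)\le1/h_k$. The \emph{level} $\ell(\omega)=\max\{k:\omega\in\Omega_k\}$ is therefore almost surely finite. We call $\ell(T^n\omega)$ the level of time $n$.

A \emph{$k$-block} is an integer interval $[a,b)$ whose endpoints are consecutive times of level at least $k$. For $k\ge1$, a $k$-block contained in the $(k+1)$-block $[a,b)$ is \emph{early} if it starts strictly before $(a+b)/2$, and \emph{late} otherwise. The early blocks cover an initial segment of $[a,b)$ whose length lies between $(b-a)/2$ and $(b-a)/2+3h_k$. By \eqref{eq:h}, we have $3h_k\le(b-a)/6$. So each of the two types covers at least one third of $[a,b)$.

For $k\ge1$, put $g_k(\omega)=1/2$ if the $k$-block containing $0$ is early, and $g_k(\omega)=\eta_k$ if it is late. Then $n\mapsto g_k(T^n\omega)$ is constant on $k$-blocks. Let $\nu_\omega$ be the probability measure on $\{0,\ldots,\ell(\omega)\}$ defined by
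\[
\nu_\omega[0,k]=\prod_{j=k+1}^{\ell(\omega)}g_j(\omega),\qquad 0\le k\le\ell(\omega).
\]
The kernel is
\[
Q(\omega)(x,y)=
\begin{cases}
\nu_\omega(y)&\text{if }x\le\ell(\omega),\\
\ind_{\{y=x\}}&\text{if }x>\ell(\omega).
\end{cases}
\]

\begin{lemma}\label{lem:cascade}
Let $m<n$, and let $K$ be the largest level of a time in $[m,n)$. For any measure $\rho$ on $\N$, the measure $\rho'=\rho\,Q_{m,n}(\omega)$ satisfies
\begin{align}
\rho'[0,k]&=\rho[0,k],&&k\ge K,\label{eq:cons}\\
\rho'[0,k-1]&=g_k(T^{n-1}\omega)\,\rho'[0,k],&&1\le k\le K.\label{eq:split}
\end{align}
\end{lemma}

\begin{proof}
A step of level at most $k$ does not change the mass of $[0,k]$, which gives \eqref{eq:cons}. For \eqref{eq:split}, let $i$ be the last time in $[m,n)$ of level at least $k$. After step $i$, the restriction of the measure to $[0,\ell(T^i\omega)]$ is a multiple of $\nu_{T^i\omega}$. At that moment the mass of $[0,k-1]$ is therefore $g_k(T^i\omega)$ times the mass of $[0,k]$. The later steps have level at most $k-1$ and preserve both masses. Finally, $i$ and $n-1$ belong to the same $k$-block.
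\end{proof}

\subsection{Irreducibility and recurrence}

With $K$ as in Lemma~\ref{lem:cascade}, we obtain for $x,k\le K$
\begin{equation}\label{eq:rows}
\sum_{y=0}^kQ_{m,n}(x,y)=\prod_{j=k+1}^Kg_j(T^{n-1}\omega).
\end{equation}
All the $g_j$ lie in $(0,1)$, so $Q_{m,n}(x,y)>0$ whenever $x,y\le K$. For $m=0$ we have $K\to\infty$ as $n\to\infty$. Hence $Q$ is irreducible.

Since $g_j\ge\eta_j$, formula \eqref{eq:rows} also gives $Q_{m,n}(0,0)\ge\delta_K$. The probability that $[-n_{k+1},0)$ contains a time of level at least $k+1$ is at most
\[
n_{k+1}/h_{k+1}\le2^{-k-1}+1/h_{k+1},
\]
which is summable in $k$. By the Borel--Cantelli lemma and \eqref{eq:h}, almost surely, for all large $k$,
\[
Q_{-n,0}(0,0)\ge\delta_k\ge r_n\qquad\text{whenever }n_k\le n\le n_{k+1}.
\]
This is the lower bound in the theorem. Since $r_n\ge1/n$, it gives $G=\infty$ almost surely, and $Q$ is recurrent by Lemma~\ref{lem:rec}.

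\subsection{End of the proof of Theorem \ref{thm:general}}

Suppose that $\mu$ is an invariant measure, and write
\[
m_k(n)=\mu(T^{n+1}\omega)[0,k].
\]
By Lemma~\ref{lem:rec}, these masses are almost surely positive. By \eqref{eq:cons}, we have $m_k(n)=m_k(n-1)$ unless time $n$ has level at least $k+1$. Thus $m_k$ is constant on every $(k+1)$-block. Applying \eqref{eq:split} over a time interval that ends with $n$ and is long enough to contain a time of level at least $k$, we get
\[
m_0(n)=g_1(T^n\omega)\cdots g_k(T^n\omega)\,m_k(n).
\]

Fix $k\ge1$ and a $(k+1)$-block, and let $c>0$ be the value of $m_k$ on it. The product $g_1\cdots g_{k-1}$ lies in $[\delta_{k-1},1]$. Therefore
\[
m_0\ge\frac{c\,\delta_{k-1}}2\ \text{ on its early $k$-blocks},\qquad
m_0\le c\,\eta_k=2^{-k}\,\frac{c\,\delta_{k-1}}2\ \text{ on its late $k$-blocks}.
\]

Choose $M>1$ with $\P(M^{-1}\le\mu(0)\le M)>2/3$, and then $k$ with $2^k>M^2$. In each $(k+1)$-block, $m_0$ lies outside $[M^{-1},M]$ either at all early times or at all late times. Each type covers at least a third of the block, and the blocks have bounded length. So the upper density of the times $n\ge0$ with $m_0(n)\in[M^{-1},M]$ is at most $2/3$. By the ergodic theorem, this density equals $\P(M^{-1}\le\mu(0)\le M)$, which is a contradiction. \qed

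\section{Annex}\label{ap:annex}

\paragraph{Proof of Lemma \ref{lem:rec}.}
We use the following consequence of the ergodic theorem: if, with positive probability, $T^n\omega\in A$ for all large $n$, then $\P(A)=1$.

For point 1, there is an $x$ such that $\mu(x)>0$ with positive probability. On that event,
\[
\mu(T^n\omega)(0)\ge\mu(\omega)(x)\,Q_{0,n}(x,0)>0
\]
for all large $n$. Hence $\mu(0)>0$ almost surely.

For point 2, let $\Gamma(y,\omega)=\sum_{n\ge0}Q_{-n,0}(0,y)$, so that $G=\Gamma(0,\cdot)$. By stationarity, every measurable $g\ge0$ satisfies
\begin{equation}\label{eq:green}
\E\Big[\sum_{n\ge0}\Pi^ng(0,\cdot)\Big]=\int g\,\Gamma\,d\lambda .
\end{equation}
Suppose that $G<\infty$ almost surely. Take $F=\{0\}\times\{G\le M\}$ with $M$ so large that $\lambda(F)>0$. By \eqref{eq:green} with $g=\ind_F$, the skew product started at $(0,\omega)$ visits $F$ finitely often for almost every $\omega$. So $Q$ is not recurrent.

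Suppose now that $\P(G=\infty)>0$. We have $\Gamma(y,T^n\omega)\ge G(\omega)Q_{0,n}(0,y)$ whenever the last factor is positive. Irreducibility and the remark above then give $\Gamma=\infty$ $\lambda$-almost everywhere.

Let $0\le h\le1$ be measurable with $\Pi h\le h$. The function $g=h-\Pi h$ is non-negative and $\sum_n\Pi^ng\le1$. By \eqref{eq:green}, $g=0$ almost everywhere. The same conclusion applies to $\sqrt h$, because $\Pi\sqrt h\le\sqrt{\Pi h}\le\sqrt h$. There is thus equality in Jensen's inequality. For almost every $\omega$, it follows that $h(y,T\omega)=h(x,\omega)$ whenever $Q(\omega)(x,y)>0$.

By irreducibility, $h(x,\omega)=h(0,T^n\omega)$ for all large $n$. So $h(x,\omega)$ does not depend on $x$ and is $T$-invariant. By ergodicity, $h$ is almost everywhere constant.

Finally, let $\lambda(F)>0$ and let $h$ be the probability of visiting $F$ at some time $n\ge0$. Then $\Pi h\le h$ and $h=1$ on $F$, so $h=1$ almost everywhere. Hence, for almost every $\omega$, we have $h(y,T^n\omega)=1$ for all $y$ and $n$. By the Markov property, $F$ is visited infinitely often. \qed

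\paragraph{Proof of Lemma \ref{lem:pos}.}
In case 1, the skew product is an irreducible recurrent Markov chain on a countable set, and Derman's theorem \cite{Derman} applies.

In case 2, consider the random probability vectors $\mu_N=N^{-1}\sum_{n=1}^NQ_{-n,0}(0,\cdot)$. They satisfy
\[
\|\mu_NQ_0-\mu_N\circ T\|_{\ell^1}\le2/N .
\]
Along a subsequence, each $\mu_N(x)$ converges weakly in $L^2(\P)$ to some $\mu(x)\ge0$, and $\E[\mu(0)]>0$. Passing to the limit in finite sums over $x$ gives $\sum_x\mu(x)\le1$ and $\mu Q_0\le\mu\circ T$ coordinatewise. The two sides of the last inequality have the same finite expected total mass, so they are equal almost surely. \qed

\end{document}
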